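\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathtt{MP}}
\newcommand{\mppar}{\MP>0\,\cap\,\mathtt{EPAR}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\rank}{\operatorname{rank}}

\title{Singly Exponential Lifting and Tight Memory Bounds for\\ Mean-Payoff-Parity in Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory and randomization that Maximizer needs to play optimally in finite turn-based stochastic games. For shift-invariant inverse-submixing objectives, the known way to lift finite-memory strategies from MDPs to games uses doubly exponentially many memory modes. We show that singly exponentially many suffice for randomized strategies, and also for deterministic strategies in deterministic games. This matches the known lower bound up to a polynomial in the exponent.

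For positive mean-payoff-parity with $k$ even colors, Dantam and Mayr proved that $k$ modes are necessary and sufficient. Their strategy uses randomized memory updates, and their bound on its bit size is exponential. We show that $k$ modes suffice with \emph{deterministic updates} and \emph{polynomial} bit size, which answers their open question. We also settle the remaining strategy classes. With deterministic moves and randomized updates the exact bound is $k+1$. Without any randomization it is singly exponential, where the previous upper bound was doubly exponential.
\end{abstract}

\section{Introduction}

\paragraph{Background on strategy complexity.}
In a turn-based stochastic game (SG), the players Max and Min build a path in a finite graph, and some of the steps are made by chance. Max wants a high expected payoff and Min wants a low one. The strategy complexity of an objective is the amount of memory and randomization that optimal play requires. A finite-memory strategy can randomize in two places, namely in its moves and in its memory updates. We ask how these resources grow when one passes from Markov decision processes (MDPs), where Max has no opponent, to SGs.

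\paragraph{Lifting strategies from MDPs to SGs.}
Gimbert and Kelmendi \cite{GK} proved that, for shift-invariant inverse-submixing objectives, finite memory suffices for Max in SGs whenever it suffices in MDPs; see also \cite{MSTW}. Their strategy runs one MDP strategy for each memoryless strategy of Min. If the MDP strategies need $p$ bits and Min has $\kappa$ binary choices, then it needs about $\kappa+2^\kappa p$ bits, so the number of memory modes is doubly exponential. The size of this memory is raised as an open question in \cite[Sec.~6.1]{GK}. Dantam and Mayr \cite[Sec.~3]{DM} showed that exponentially many modes are needed already for $p=0$, even with randomization; see also \cite[Lemma~4]{CD16}. For $p>0$ an exponential gap remained.

\textbf{Contribution 1:} We close this gap for randomized strategies. In a game with $e$ transitions, $O(e^3(e+p))$ bits suffice (Theorem~\ref{thm:lift}). In deterministic games, deterministic strategies lift to deterministic strategies with $O(e(e+p))$ bits. We also show that $\Omega(ep)$ bits can be necessary.

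\paragraph{Strategy complexity of mean-payoff-parity.}
The objective $\mppar$ asks for a strictly positive mean payoff together with a parity condition. Strictness matters, since the non-strict variant needs infinite memory \cite{CHJ}. In MDPs, deterministic strategies need exponential memory \cite{GOP}. For SGs with $k$ even colors, Dantam and Mayr \cite[Sec.~4]{DM} proved that randomized strategies need exactly $k$ modes in the worst case. Their strategy has randomized updates and total bit size $O(\|\G\|^{d+c})$, where $\|\G\|$ is the size of the game, $d$ the highest color and $c$ a constant. They ask whether randomized updates can be avoided \cite[Sec.~6]{DM}. For deterministic strategies they obtain a doubly exponential bound by lifting.

\textbf{Contribution 2:} We determine the worst-case memory for all four combinations of deterministic and randomized moves and updates (Theorem~\ref{thm:mpp}). The optimal number $k$ of modes is attained with deterministic updates and with a bit size that is polynomial in $\|\G\|$, regardless of the number of colors. With deterministic moves and randomized updates, $k+1$ modes are necessary and sufficient. Deterministic strategies need $2^{\Theta(\|\G\|)}$ modes, just as in MDPs. The proof does not use Contribution~1.

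\section{Preliminaries}\label{sec:prelim}

\paragraph{Games and Markov chains.}
An SG $\G$ is a finite graph $(S,E)$ without dead ends. We write $n=|S|$ and $e=|E|$. Each state belongs to Max, belongs to Min, or is random. A random state $s$ has a distribution $P(s)$ whose support is its set of successors. The game is \emph{deterministic} if it has no random states. A \emph{sub-MDP} of $\G$ is a subgraph in which every Min state keeps exactly one transition, every Max state keeps at least one, and every random state keeps all. BSCC stands for bottom strongly connected component.

\paragraph{Strategies.}
A strategy maps finite paths to distributions over the next move. It is MD if it is memoryless and deterministic. A finite-memory strategy has a finite set of \emph{modes}. It draws its move according to the current state and mode, and it draws its next mode according to the current mode and the transition just taken. As in \cite{DM}, the classes FDD, FRD, FDR and FRR record whether the moves (second letter) and the updates (third letter) are deterministic or randomized. Our upper bounds hold even if Min sees the mode, and our lower bounds hold even if she does not.

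\paragraph{Objectives.}
An objective is a bounded Borel function $f:E^\omega\to\R$. As in \cite{GK}, it is defined on all words, not only on paths. Events are identified with their indicator functions. The objective is \emph{shift-invariant} if $f(uw)=f(w)$ for all finite words $u$. It is \emph{inverse-submixing} if $f(w)\ge\min(f(w_1),f(w_2))$ whenever $w$ is a shuffle, i.e., an interleaving, of the infinite words $w_1$ and $w_2$. By induction, the same then holds for shuffles of finitely many words.

Given integer rewards $r:E\to[-R,R]$ with $R\ge1$, the event $\MP>0$ says that the $\liminf$ of the average reward is positive. Given a coloring of the states by natural numbers, $\mathtt{EPAR}$ says that the highest color seen infinitely often is even. Both events and their intersection are shift-invariant and inverse-submixing \cite{DM}. The size $\|\G\|$ refers to binary encoding.

\paragraph{Attractors, traps and subgames.}
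A set $U\subseteq S$ is a \emph{subgame} if each of its states has a successor in $U$ and its random states have all their successors in $U$. It induces a game $\G[U]$. A subgame $V\subseteq U$ is a \emph{trap} for a player in $\G[U]$ if that player has no transition from $V$ to $U\setminus V$. The Max \emph{attractor} of a set in $\G[U]$ is built from that set by adding states one at a time. We add a Max or random state if one of its successors is already present, and a Min state if all its successors in $U$ are. The complement of the attractor in $U$ is empty or a trap for Max. Min attractors are symmetric.

\paragraph{Values.}
Every state $s$ has a value $v(s)=\sup_\sigma\inf_\pi\Ex^{\sigma,\pi}_s f=\inf_\pi\sup_\sigma\Ex^{\sigma,\pi}_s f$, where $\sigma$ ranges over Max strategies and $\pi$ over Min strategies \cite{Martin}. A Max strategy is \emph{$\eps$-optimal} from $s$ if it guarantees $v(s)-\eps$, and \emph{optimal} if this holds with $\eps=0$. We use the following known facts for shift-invariant $f$.
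\begin{itemize}
\item[(K1)] The value of a Max, Min or random state is, respectively, the maximum, minimum or $P(s)$-average of the values of its successors. In a finite irreducible Markov chain, $f$ is almost surely equal to a constant that does not depend on the initial state.
\item[(K2)] If $f$ is inverse-submixing, then Min has an MD strategy that is optimal from every state \cite[Theorem~1.1]{GK}. This also applies to the MDP obtained by fixing a finite-memory Max strategy. The states of that MDP record the last transition and the mode.
\item[(K3)] If $f$ is an event, then Max wins almost surely from every state of value $1$. If some state has positive value, then some state has value $1$ \cite{GH}.
\item[(K4)] For $\MP>0$, Max has an MD strategy that is optimal from every state \cite[Prop.~7]{BBE}.
\end{itemize}

Let $\G^\circ$ be $\G$ without the transitions $s\to t$ of Max with $v(t)<v(s)$. For an MD strategy $\pi$ of Min, let $\G^\circ_\pi$ be $\G^\circ$ with Min restricted to $\pi$. The next lemma is a standard argument about value classes, in the style of \cite{GH}; see Appendix~\ref{app:prelim}.

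\begin{lemma}\label{lem:value}
Let $f$ be shift-invariant.
\begin{enumerate}
\item In $\G^\circ$, the value of the current state is a submartingale under all strategies. Hence $v$ is constant on every BSCC of a Markov chain induced in $\G^\circ$ by finite-memory strategies.
\item On every BSCC $\HH$ of the graph $\G^\circ_\pi$, the function $v$ is equal to a constant $\nu$, and all states have value at least $\nu$ in the sub-MDP $\HH$.
\end{enumerate}
\end{lemma}

\section{Lifting Strategies with Singly Exponential Memory}\label{sec:lift}

\begin{theorem}\label{thm:lift}
Let $f$ be shift-invariant and inverse-submixing, let $\eps\ge0$, and let $\G$ be an SG with $n$ states and $e$ transitions. Suppose that, from every state of every sub-MDP of $\G$, Max has an $\eps$-optimal strategy with at most $M$ modes.
\begin{enumerate}
\item Max has an FRR strategy in $\G$ with $(2^eM)^{O(e^3)}$ modes that is $\eps$-optimal from every state and every mode.
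\item If $\G$ is deterministic and the strategies in the hypothesis are FDD, then the same is achieved by an FDD strategy with at most $(2^enM+1)^e$ modes.
\item For all $k,M\ge2$ there are an objective and a deterministic game with $5k$ transitions that satisfy the hypothesis for $\eps=0$, such that every optimal FRR strategy has at least $M^k$ modes.
\end{enumerate}
\end{theorem}

In particular, if exponential memory suffices in MDPs, then it suffices in SGs. For $\eps=0$ the hypothesis is needed only for the MDPs obtained by fixing an MD strategy of Min (Remark~\ref{rem:derived}).

\paragraph{Outline of the proof.}
We start from the strategy of \cite{GK}, which simulates exponentially many Markov chains. We summarize its memory by two vectors of small dimension. An integer vector $x$ counts the transitions on unfinished cycles, and a real vector $y$ is the total bias of the simulated chains. After each step Max replaces his memory by one of few representatives, preserving $x$ exactly and $y$ in expectation. Bounded counter vectors are used as memory in energy games \cite{JLS}, and random rounding to the vertices of a polytope is used in multi-objective games \cite{BKW}.

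The difficulty is that $f$ is arbitrary, so it is not clear that $x$ and $y$ carry enough information. The following lemma shows that they do. A \emph{labeled chain} is a finite Markov chain whose transitions, which may be parallel, carry letters from $E$. If $B$ is an irreducible labeled chain, then $\varphi_B\in\R^E$ denotes its vector of long-run letter frequencies. For a letter or finite path $\gamma$, the vector $[\gamma]\in\N^E$ counts the occurrences of each letter.

\begin{lemma}\label{lem:chains}
Let $W\subseteq E^\omega$ be Borel, shift-invariant and closed under shuffles. Let $B,B_1,\dots,B_m$ be irreducible labeled chains, such that each $B_i$ almost surely produces a word in $W$. Suppose that
\begin{itemize}
\item[(a)] $\varphi_B=\sum_i\beta_i\varphi_{B_i}$ with all $\beta_i>0$, and
\item[(b)] there is a map $x$ from the states of $B$ to $\Z^E$ such that, for every transition $q\to q'$ of $B$ with letter $a$, the vector $x(q)+[a]-x(q')$ is zero or equals $[\gamma]$ for a simple cycle $\gamma$ of some $B_i$.
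\end{itemize}
Then $B$ almost surely produces a word in $W$.
\end{lemma}

The proof is in Appendix~\ref{app:chains}. It constructs a coupling in which the word of $B$ is, up to a finite prefix, a shuffle of finitely many runs of the $B_i$.

\paragraph{The simulated chains.}
Fix an MD strategy $\pi$ of Min and a BSCC $\HH$ of $\G^\circ_\pi$, on which $v=\nu$. By Lemma~\ref{lem:value} and the hypothesis, some strategy with $M$ modes has expected payoff at least $\nu-\eps$ in $\HH$. So the chain that it induces has a BSCC on which $f\ge\nu-\eps$ almost surely. Choose one such BSCC for each $\HH$, and call it \emph{good}. Its states are pairs of a state of $\G$, called the \emph{location}, and a mode.

The chain $A_\pi$ consists of these good BSCCs and of one \emph{extra} state for each location that occurs in none of them. An extra state at $s$ selects its next location by $P(s)$ if $s$ is random, and by $\pi(s)$ if $s$ belongs to Min. If $s$ belongs to Max, it follows a shortest path in $\G^\circ_\pi$ to the locations of the good BSCCs. It then moves to a fixed state at the selected location. Thus the extra states are transient, and $A_\pi$ has between $1$ and $M$ states at every location. Each transition of $A_\pi$ is labeled by the corresponding transition of $\G$.

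We assign a vector $y(q)\in\R^E\times\R$ to each state $q$ of $A_\pi$. In a good BSCC $B_i$ we put $y(q)=(b(q),0)$, where $b$ solves the Poisson equation
\[
\Ex\big([a]+b(q')\big)=b(q)+\varphi_{B_i}.
\]
Here $a$ and $q'$ are the letter and the state after one step from $q$. For an extra state, $y(q)$ consists of the zero vector and the expected time to reach a good BSCC.

\paragraph{Configurations.}
A \emph{track} of $\pi$ is a simple path in $A_\pi$, possibly of length zero. Its last state is its \emph{head}. To \emph{advance} a track, we append a random step of $A_\pi$. If this closes a cycle, we erase that cycle.

Let $s_1,\dots,s_\kappa$ be the states of Min. A \emph{partial strategy} $u$ of length $i$ fixes her choices at $s_1,\dots,s_i$. There are at most $2^e$ partial strategies of each length. We define nonempty sets $Q_u(s)$, for $s\in S$, by downward induction on $i$.
\begin{itemize}
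\item If $i=\kappa$, then $Q_u(s)$ is the set of tracks of $u$ with head at location $s$.
\item If $i<\kappa$, then an element of $Q_u(s)$ consists of a successor $t$ of $s_{i+1}$, called the \emph{pointer}, a component in $Q_{ut}(s)$, and a component in $Q_{ut'}(s_{i+1})$ for every other successor $t'$ of $s_{i+1}$.
\end{itemize}
For the empty $u$ we write $Q(s)$, and we call its elements the \emph{configurations} at $s$. A configuration contains one track for every MD strategy of Min.

To make a \emph{step} from $c\in Q(s)$, follow the pointers down to a track. If $s$ belongs to Min, then on reaching the pointer for $s$, first reset it to the successor that she has chosen. This is allowed because all components at that place are waiting at $s$. The track that is reached is \emph{active}. Its head is at $s$, and its strategy agrees with Min's choice, if there was one. Advance this track. The result is a configuration $c'$ at the new location. Apart from the storage of tracks, this is the construction of \cite{GK}.

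Let $x(c)$ be the sum of $[\gamma]$ over the tracks $\gamma$ in $c$, and let $y(c)$ be the sum of $y(q)$ over their heads $q$. Then $x(c)\in\{0,\dots,K-1\}^E$, where $K=2^enM+1$. For a step from $c$ to $c'$ with letter $a$ we have:
\begin{itemize}
\item[(X)] $x(c)+[a]-x(c')$ is $[\gamma]$ if a cycle $\gamma$ was erased, and zero otherwise.
\item[(Y)] If the active head is in a good BSCC $B_i$, then $\Ex(y(c')-y(c))=(\varphi_{B_i}-\Ex[a],\,0)$. If it is an extra state, then the last coordinate of this expectation is $-1$.
\end{itemize}

\begin{lemma}\label{lem:count}
For all $s$ and $x$, the convex hull of $\{y(c):c\in Q(s),\ x(c)=x\}$ has at most $K^{8e(e+1)^2}$ vertices.
\end{lemma}

The proof is in Appendix~\ref{app:count}.

\paragraph{Max's strategy.}
For every $s$, every $x$ and every vertex of this convex hull, \emph{keep} one configuration that realizes the vertex. At state $s$, Max's mode is the index of a kept configuration $c\in Q(s)$. Indices are repeated as needed, so that every mode is meaningful at every state. At his own states, Max draws the next location from the transition law of the active head.

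After any transition $s\to t$, he makes a step from $c$, conditioned on the new location being $t$, and obtains $c'$. He then stores a random kept configuration $c''\in Q(t)$ with
\[
x(c'')=x(c')\qquad\text{and}\qquad \Ex\big(y(c'')\mid c'\big)=y(c').
\]
Such a distribution exists because $y(c')$ is a convex combination of vertices. At a random state $s$, the active head also selects the next location by $P(s)$. So in all cases $c'$ has the law of an unconditioned step, and (X) and (Y) hold with $c''$ in place of $c'$.

\begin{proof}[Proof of Theorem~\ref{thm:lift}, Items 1 and 2]
By Lemma~\ref{lem:count}, the strategy has at most $K^{e+8e(e+1)^2}=(2^eM)^{O(e^3)}$ modes, and it plays in $\G^\circ$. By (K2) it suffices to consider an MD strategy of Min in the induced MDP. Let $B$ be a BSCC of the resulting chain, with parallel transitions to distinguish different erased cycles. By Lemma~\ref{lem:value}, $v$ is equal to a constant $\nu$ on $B$.

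Under the stationary distribution of $B$, the expected change of $y$ is zero. By the last coordinate in (Y), the active head is never an extra state. Let $B_1,\dots,B_m$ be the good BSCCs that contain an active head, and let $\beta_i>0$ be the stationary probability that the active head is in $B_i$. The other coordinates in (Y) give $\varphi_B=\sum_i\beta_i\varphi_{B_i}$. Every erased cycle passes through the active head, so it lies in some $B_i$. Thus (X) gives condition (b) of Lemma~\ref{lem:chains}.

Each $B_i$ shares a location with $B$, so $f\ge\nu-\eps$ almost surely on $B_i$. Lemma~\ref{lem:chains} with $W=\{f\ge\nu-\eps\}$ gives $f\ge\nu-\eps$ almost surely on $B$. Since $v$ is a bounded submartingale, the expected payoff from a state $s$ is at least $v(s)-\eps$. This proves Item~1.

In Item~2, every $A_\pi$ is deterministic. So each good BSCC is a cycle, and extra states lie on no cycle. We keep one arbitrary configuration for each $s$ and each value of $x$ that occurs at $s$, and we ignore $y$. This gives an FDD strategy with at most $K^e$ modes. Now $B$ is a cycle. Summing (X) along it shows that $[B]$ is a sum of vectors $[B_i]$, where the $B_i$ are the good BSCCs erased along $B$. So (a) and (b) hold for these $B_i$, and we conclude as before.
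\end{proof}

\paragraph{Lower bound.}
\begin{proof}[Proof of Theorem~\ref{thm:lift}, Item 3]
Min moves from $s$ to one of $t_1,\dots,t_k$. From $t_i$, Max moves to $a_i$ or $b_i$, and then the play returns to $s$. The move to $a_i$ adds $1$ to counter $i$, and the move to $b_i$ subtracts $M-1$ from it. The objective is that all $k$ counters stay bounded in absolute value. It is shift-invariant and closed under shuffles. In a sub-MDP, Min always chooses the same $t_i$. If both moves at $t_i$ are present, then Max wins by counting modulo $M$. Otherwise the value is $0$. In the game itself, Max wins with $k$ such counters.

Let Min play uniformly at random against an almost surely winning FRR strategy, and take a reachable BSCC. Each of its cycles is almost surely repeated arbitrarily many times in a row, so each has effect zero. Hence, inside the BSCC, the counter vector is a function of the state and the mode, up to an additive constant. Modulo $M$, a round through $t_i$ adds $1$ to counter $i$, whatever Max does. So all $M^k$ residue vectors occur at $s$, and they require distinct modes.
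\end{proof}

\section{Strategy Complexity of \texorpdfstring{$\mppar$}{Mean-Payoff-Parity}}\label{sec:mpp}

In this section all transition probabilities are rational. Let $D(s)$ be the least common denominator of $P(s)$ if $s$ is random, and let $D(s)=1$ otherwise. Put $\Delta(U)=\prod_{s\in U}D(s)$ and $\Delta=\Delta(S)\le2^{\|\G\|}$. If there is no even color, then all values are $0$, so we exclude this case.

\begin{theorem}\label{thm:mpp}
Let $\G$ be an SG with $n$ states, integer rewards in $[-R,R]$ and $k\ge1$ distinct even colors. Let $T=12n^3R\Delta^2$. For the objective $\mppar$, Max has each of the following strategies, optimal from every state and every mode.
\begin{enumerate}
\item An FRD strategy with $k$ modes, whose probabilities have denominators at most $nT$. In particular, its total bit size is polynomial in $\|\G\|$.
\item An FDR strategy with $k+1$ modes, whose probabilities are multiples of $1/T$.
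\item An FDD strategy with $(k+1)T=2^{O(\|\G\|)}$ modes.
\end{enumerate}
Already in deterministic games, the numbers $k$ and $k+1$ cannot be lowered for any $k$, and FDD strategies can require $2^{\Omega(\|\G\|)}$ modes.
\end{theorem}

Table~\ref{tab} compares this with earlier work. The lower bound $k$ is from \cite{DM}, and an exponential lower bound for FDD strategies is in \cite{GOP}. In deterministic games, a pseudo-polynomial bound as in Item~3 also follows from results on energy parity games \cite{CD12}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Class & Upper bound from \cite{DM,GK} & Theorem~\ref{thm:mpp} (modes are tight)\\
\hline
FRR & $k$ modes, $O(\|\G\|^{d+c})$ bits & $k$ modes, polynomially many bits\\
FRD & exponentially many modes & $k$ modes, polynomially many bits\\
FDR & not treated & $k+1$ modes, polynomially many bits\\
FDD & doubly exponentially many modes & $2^{\Theta(\|\G\|)}$ modes\\
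\hline
\end{tabular}
\caption{Worst-case complexity of Max strategies for $\mppar$ in SGs. Here ``bits'' refers to the size of the description of the strategy.}\label{tab}
\end{table}

\paragraph{Outline of the proof.}
We use the recursive decomposition of \cite{Zielonka,CDGO,DM}. Like \cite{DM}, we play for mean payoff most of the time and only rarely switch to a phase that serves parity. There are two new ingredients. First, a deterministic base strategy has a potential function of only exponential height. This bounds the cost of a switch, so the single switching rate $1/T$ works at all depths of the recursion. Second, Max can signal a switch to his own memory by a rare deviating move. If no deviation is ever available, then his moves are forced and no switch is needed.

Call a subgame $U$ \emph{won} if all states have value $1$ in $\G[U]$. A trap for Max in a won subgame is won, since it restricts only Min. We first assume that $S$ is won, and we remove this assumption at the end.

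\paragraph{The decomposition.}
The following lemma is implicit in \cite{CDGO,DM}. A proof is in Appendix~\ref{app:dec}.

\begin{lemma}\label{lem:dec}
Every nonempty won subgame $U$ contains a nonempty won trap for Min in $\G[U]$ whose highest color is even.
\end{lemma}

We define \emph{regions} and \emph{nodes}, all of which are won subgames. The set $S$ is a region of depth $1$. Given a region $U$ of depth $i$, put $U_1=U$. While $U_a$ is nonempty, let $N_a$ be a trap in $\G[U_a]$ given by Lemma~\ref{lem:dec}, let $Z_a$ be its Max attractor in $\G[U_a]$, and put $U_{a+1}=U_a\setminus Z_a$. The sets $N_a$ are nodes of depth $i$. For such a node $N$, let $X(N)$ be the Max attractor in $\G[N]$ of the states with the highest color in $N$. If $Y(N)=N\setminus X(N)$ is nonempty, then it is a region of depth $i+1$.

Nested nodes have distinct even highest colors. So every node has depth at most $k$, and $X(N)=N$ at depth $k$. Let $\dep(s)$ be the number of nodes that contain $s$. Every state lies in exactly one of the sets $X(N)$ and $Z_a\setminus N_a$, taken over all regions.

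On $X(N)$, give rank $0$ to the states of highest color, and ranks $1,2,\dots$ to the others in the order in which they were added. A transition inside $X(N)$ \emph{makes progress} if it lowers the rank. Define an MD strategy $\alpha$ as follows. On $X(N)$ it makes progress, except that at rank $0$ it takes any transition inside $N$. On $Z_a\setminus N_a$ it moves to a state that entered the attractor $Z_a$ earlier. Finally, by (K4), each node $N$ has an MD strategy $\mu_N$ that wins $\MP>0$ almost surely from every state of $\G[N]$.

\paragraph{Max's strategies.}
The \emph{base strategy} stores a \emph{level} $j\in\{1,\dots,k+1\}$.
\begin{description}
\item[Base move.] If $j\le\dep(s)$, play $\mu_N(s)$, where $N$ is the node of depth $j$ that contains $s$. Otherwise play $\alpha(s)$.
\item[Base update.] On a transition from a state $s\in X(N)$ that makes no progress, replace $j$ by $\min(j,\dep(s))$. On all other transitions keep $j$.
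\end{description}
Suppose that $j\ge i$. Then base moves do not leave a node of depth $i$, and base updates from a state in a region of depth $i$ keep $j\ge i$.

The three strategies of the theorem deviate from the base strategy only rarely.
\begin{description}
\item[FRD.] Only the levels $1,\dots,k$ are used. At a Max state $s$ with $j\le\dep(s)$, with probability $1/T$, replace the base move by a uniformly random successor inside the node of depth $j$ that contains $s$. If the move actually taken by Max differs from the base move, set $j:=k$. On all other transitions apply the base update.
\item[FDR.] Play base moves. After each transition, set $j:=k+1$ with probability $1/T$, and otherwise apply the base update.
\item[FDD.] Play base moves and count transitions modulo $T$. After every $T$-th transition set $j:=k+1$, and otherwise apply the base update.
\end{description}
In the FRD strategy, the update depends only on the level and the observed transition, as required.

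Put $\Lambda=n\Delta$, $\rho=\Lambda R+1$ and $H=4\rho n^2\Delta$. Then $\rho+H<T$.

\begin{lemma}\label{lem:pot}
There is a function $h:S\times\{1,\dots,k+1\}\to[0,H]$ such that, for one step of the base strategy from any $(s,j)$ to $(t,j')$ and for any choice of Min,
\[
\Ex\big(\Lambda\, r(s,t)+h(t,j')\big)\ \ge\ h(s,j)+1 .
\]
\end{lemma}

The proof is in Appendix~\ref{app:pot}.

\begin{lemma}\label{lem:par}
Each of the three strategies satisfies $\mathtt{EPAR}$ almost surely, from every state and mode.
\end{lemma}

\begin{proof}
Consider the finite MDP for Min obtained by fixing the strategy. Almost surely, the states and transitions that occur infinitely often form an end component $C$ \cite{dA}. Thus $C$ is strongly connected, and it contains every move that chance or Max makes with positive probability from a state of $C$. Let $C_S$ be its projection to $S$. We prove the following statement by downward induction on $i$. The case $i=1$ gives the lemma.
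\begin{quote}
If $C_S$ lies in a region $U$ of depth $i$ and all levels in $C$ are at least $i$, then the highest color in $C_S$ is even.
\end{quote}
Let $a$ be minimal such that $C_S$ meets $Z_a$, so that $C_S\subseteq U_a$. On $Z_a\setminus N_a$ we have $\dep(s)=i-1$, so Max plays $\alpha$ there. Hence $C_S$ meets $N=N_a$. Max does not leave $N$ at levels $j\ge i$, and Min and chance cannot leave $N$ inside $U_a$. Therefore $C_S\subseteq N$.

\emph{Case 1: some level in $C$ exceeds $i$.} Inside $N$, such a level stays above $i$ until a transition from $X(N)$ makes no progress. If $C_S$ misses $X(N)$, then $C_S\subseteq Y(N)$ and all levels in $C$ exceed $i$, so the induction hypothesis applies. Otherwise, by strong connectivity, $C$ contains a state of $X(N)$ with a level above $i$. At such states Max plays $\alpha$. So $C$ contains a path that makes progress until it reaches the highest color of $N$, which is even.

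\emph{Case 2: all levels in $C$ equal $i$.} Then the strategy is the FRD one, because the other two use level $k+1$ in every end component. It gives positive probability to all Max transitions in $\G[N]$ from $C_S$. So $C_S$ is a trap for Max in $\G[N]$.

If $i=k$, then $X(N)=N$. A state of minimal rank in $C_S$ must then have rank $0$, and we are done. If $i<k$, then any deviation would raise the level. So every Max state in $C_S$ has only one successor in $N$. By choosing uniformly among her successors in $C_S$, Min ensures in $\G[N]$ that almost surely exactly the states of $C_S$ are visited infinitely often. Since $N$ is won, the highest color in $C_S$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mpp}, upper bounds]
Suppose first that $S$ is won. Consider the increments $\Lambda r(s,t)+h(t,j')-h(s,j)$ along a play. By Lemma~\ref{lem:pot}, a base step has conditional expectation at least $1$. Every increment is at least $1-\rho-H$. The FRD and FDR strategies replace a base step with probability at most $1/T$, and the FDD strategy replaces one step in $T$. The $h$-terms telescope and are bounded. So the strong law for bounded martingale differences gives, almost surely, a mean payoff of at least
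\[
\frac1\Lambda\Big(1-\frac{\rho+H}{T}\Big)>0 .
\]
Together with Lemma~\ref{lem:par}, all three strategies win almost surely from every state and mode. The size bounds follow from their definitions, since $\log T=O(\|\G\|)$.

For a general game we use a reduction in the style of \cite{GH}. Let $\G'$ be $\G^\circ$ with every state of value $0$ turned into a Max sink. The sinks have reward $1$ and an even color that is already in use. This does not increase $n$, $k$, $R$ or $\Delta$.

We claim that $\G'$ is won. Fix an optimal MD strategy $\pi$ of Min in $\G'$. Each BSCC of the remaining graph is either a new sink or a BSCC $\HH$ of $\G^\circ_\pi$ on which $v>0$, where $\pi$ is extended arbitrarily. In the second case, Lemma~\ref{lem:value} and (K3) give a state of value $1$ in $\HH$. By moving uniformly at random, Max almost surely reaches such a state or a new sink. This proves the claim.

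Play one of the three strategies for $\G'$ in $\G$, with arbitrary fixed moves and updates at states of value $0$. Almost surely, the play is winning or visits a state of value $0$. Since $v$ is a submartingale with values in $[0,1]$, the probability of such a visit from $s$ is at most $1-v(s)$. So the strategy is optimal.
\end{proof}

\paragraph{Lower bound.}
The first example modifies the games of \cite[Sec.~4]{DM} so that Max needs one more option.

\begin{proof}[Proof of Theorem~\ref{thm:mpp}, lower bounds]
In each round, Min moves $s\to u_j\to t$ with total reward $1-2j$, where $1\le j\le k$. Then Max moves $t\to w_i\to s$ with total reward $2i$, where $0\le i\le k$. The states $s,t,u_1$ have color $1$, and $w_0$ has color $2$. Every other $u_j$ has color $2j$, and every other $w_i$ has color $2i-1$. There are $k$ even colors. Max wins surely if he answers $u_j$ by $w_j$, except that he answers every third occurrence of $u_1$ by $w_0$.

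Fix a winning finite-memory strategy, let Min always choose $u_j$, and take a reachable BSCC. It contains no $w_i$ with $i>j$, because of parity. It contains $w_j$, since otherwise every round has negative reward. So for each $j\ge1$ there is a mode in which $w_j$ is the highest option used at $t$. This gives $k$ distinct modes. For $j=1$ the BSCC must also contain $w_0$. Hence all $k+1$ options are used, and with deterministic moves each needs its own mode.

For FDD strategies, take a Max state $s$ of color $1$ with a loop of reward $1$. Add a cycle of total reward $-R$ from $s$ through a state of color $2$. A winning FDD strategy eventually repeats a simple cycle of state-mode pairs. This cycle must visit color $2$, so it takes the loop more than $R$ times, each time in a different mode. The game has size $O(\log R)$.
\end{proof}

In the last example, a winning strategy with one mode must leave the loop with a positive probability below $1/R$. So the probabilities in Item~1 can require $\Omega(\|\G\|)$ bits, which matches the upper bound $O(\|\G\|)$.

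\section{Conclusion and Open Questions}

For $\mppar$, the worst-case number of modes is now known in all four strategy classes. Randomized updates give no advantage in the worst case once moves may be randomized. Without any randomization, SGs need no more memory than MDPs, up to a polynomial in the worst-case bound.

For general shift-invariant inverse-submixing objectives, lifting needs only polynomially many bits of memory. Our construction uses randomized updates, even when the MDP strategies are deterministic, unless the game is deterministic too. We do not know whether a singly exponential bound holds for FDD or FRD strategies in all SGs. We also give no bound on the bit size of the probabilities in Theorem~\ref{thm:lift}, and the exact exponent of $M$, between $\Omega(e)$ and $O(e^3)$, remains open.

\appendix

\section{Appendix for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
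Item~1 follows from (K1) and the convergence of bounded submartingales. Applying it with Max moving uniformly at random shows that $v$ is constant on $\HH$.

In the MDP $\HH$, Max can reach every state almost surely. So all states have the same value $\nu'$ in $\HH$. Suppose that $\nu'<\nu$. Choose $\nu''<\nu$ larger than $\nu'$ and larger than all values of $\G$ that are below $\nu$. In $\G$, let Min play $\pi$ as long as the play is in $\HH$. Only Max can leave $\HH$, and only to a state of value below $\nu$. From there Min keeps the expected payoff below $\nu''$.

Fix a Max strategy from a state of $\HH$, and let $F$ be the event that the play leaves $\HH$. Instead of leaving, Max could stay and continue almost optimally in $\HH$. Hence $\Ex(f\mathbf 1_{\neg F})+\nu'\Pr(F)\le\nu'$. It follows that $\Ex f\le\nu'\Pr(\neg F)+\nu''\Pr(F)\le\nu''<\nu$, a contradiction.
\end{proof}

\section{Appendix for Section~\ref{sec:lift}}

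\subsection{Proof of Lemma~\ref{lem:chains}}\label{app:chains}

We use the following elementary fact about \emph{thinning}. Suppose that at each time a process outputs either nothing or an element of a finite set. Suppose also that, given the past, the probabilities of these elements are always proportional to a fixed distribution. Then the outputs form an initial segment of an i.i.d.\ sequence with that distribution. To see this, split the event that the $l$-th output has a given value according to the time of that output, and append independent samples if there are only finitely many outputs.

By (a), the letters that occur in $B$ are exactly those that occur in the $B_i$. We discard all other letters. Let $\Gamma$ be the set of simple cycles of the $B_i$, and let $A$ be the linear map on $\R^\Gamma$ that sends $\gamma$ to $[\gamma]$.

\paragraph{Step 1: independent cycles produce words in $W$.}
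We use a cycle representation of the chains \cite{Kal}. The stationary transition frequencies of $B_i$ form a strictly positive circulation. This circulation is a combination of \emph{all} simple cycles of $B_i$ with strictly positive coefficients: subtract a small multiple of the sum of all these cycles, and decompose the rest. Multiplying the coefficients by $\beta_i$ gives a strictly positive vector $\lambda\in\R^\Gamma$ with $A\lambda=\varphi_B$.

Let $\gamma_1,\gamma_2,\dots$ be i.i.d.\ with law proportional to $\lambda$. We claim that, almost surely,
\begin{equation}\label{eq:safe}
w_1w_2\cdots\in W\quad\text{whenever each $w_l$ is a permutation of the letters of $\gamma_l$.}
\end{equation}
Put one token on every state of every $B_i$. At time $l$, move all tokens on $\gamma_l$ one step along $\gamma_l$. Every state again holds one token. A token takes an outgoing transition $\theta$ with probability proportional to $\sum_{\gamma\ni\theta}\lambda_\gamma$, and hence proportional to the transition probability of $\theta$. So each token performs an infinite run of its chain, and almost surely all tokens produce words in $W$. The letters of $\gamma_l$ are produced by distinct tokens. Therefore every word in \eqref{eq:safe} is a shuffle of the words of the tokens, which proves the claim.

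\paragraph{Step 2: converting the run of $B$ into cycles without bias.}
For each transition of $B$ with a nonzero vector in (b), fix a matching cycle, and say that the transition \emph{emits} it. Let $\lambda'\in\R^\Gamma$ be the vector of stationary emission rates. By (b), $A\lambda'=\varphi_B$, so $\lambda-\lambda'\in\ker A$.

Start $B$ in a state $q_0$, and let $L$ be a large integer. Cut the run into \emph{rounds}. A round consists of $L$ steps, followed by further steps until the chain is in $q_0$ or $\lfloor\sqrt L\rfloor$ further steps have been made. Let $Y\in\N^\Gamma$ count the cycles emitted in a round. The round is \emph{regular} if it ends in $q_0$ and $\|Y-L\lambda'\|_\infty\le L^{2/3}$. Let $p_q$ be the probability that a round starting in $q$ is regular. Hitting times have finite mean, and emission counts fluctuate by $O(\sqrt L)$ in probability. So $p_q\to1$ as $L\to\infty$.

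A \emph{block} consists of consecutive rounds up to and including the next regular one. The blocks are i.i.d., and their expected length is $\ell=L+o(L)$. By the law of large numbers, the expected emission vector of a block is $\ell\lambda'$.

Choose random vectors $\eta_q\in\Z^\Gamma$ and $\xi\in\Z^\Gamma\cap\ker A$ with
\[
\Ex\,\eta_q=\frac{L\lambda/2-\Ex_q(Y\mathbf 1_{\text{not regular}})}{p_q},
\qquad
\Ex\,\xi=\ell(\lambda-\lambda'),
\]
each within distance $O(1)$ of its mean. They exist by randomized rounding in a lattice basis, because $\ker A$ is spanned by integer vectors. For a round starting in $q$, take fresh independent copies and define
\[
(Y',Y'')=\begin{cases}(\eta_q,\ Y+\xi-\eta_q)&\text{if the round is regular,}\\ (Y,\ 0)&\text{otherwise.}\end{cases}
\]
In a regular round, both vectors are $L\lambda/2+o(L)$, uniformly. As $\lambda$ is strictly positive, we can fix $L$ so that both are always nonnegative. We view them as multisets of cycles, and their sizes are bounded by a constant $c$. They have three properties.
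\begin{enumerate}
\item $A(Y'+Y'')=AY$.
\item Given the past at the start of a round, $\Ex\,Y'=L\lambda/2$.
\item Given the past at the start of a block, the vector $Y''$ of its last round has an expectation proportional to $\lambda$.
\end{enumerate}
For the third property, note that $Y''$ in the last round equals $\sum Y+\xi-\sum Y'$, with sums over the block. By the second property and Wald's identity, its expectation is
\[
\ell\lambda'+\ell(\lambda-\lambda')-\tfrac12L\lambda\cdot\Ex(\text{number of rounds in a block}).
\]

\paragraph{Step 3: distributing the letters.}
At the end of each round, every cycle in $Y'$ and $Y''$ opens one \emph{slot} for each occurrence of a letter in it. Every letter produced by $B$ fills the oldest open slot for that letter. Initially we open $c_0$ dummy slots for each letter. By (b) and the first property, after a round that ends in $q$, the number of open slots for the letter $a$ is $c_0+x(q_0)_a-x(q)_a$. Rounds have bounded length. So, for large $c_0$, an open slot is always available, and the total number of open slots is bounded by a constant $c_1$. Almost surely every letter occurs infinitely often, so every slot is eventually filled.

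Take two groups of $c+c_1$ \emph{lanes}. Each cycle is assigned to a lane when its slots are opened. A lane is \emph{free} if all slots of its cycles are filled, so at most $c_1$ lanes are not free. At the start of each round, reserve $c$ free lanes of the first group. At the end of the round, assign the cycles of $Y'$ to them by a uniformly random injection. Likewise, reserve $c$ free lanes of the second group at the start of each block, and assign the cycles of $Y''$ to them at its end.

Given the past at the time of reservation, a reserved lane receives $\gamma$ with probability $\Ex\,Y'_\gamma/c$ or $\Ex\,Y''_\gamma/c$. Both are proportional to $\lambda_\gamma$. By thinning, the cycles of each lane form an initial segment of an i.i.d.\ sequence as in Step~1. A lane receives a cycle only when it is free. So the letters that fill its slots form, in order, a word $w_1w_2\cdots$ as in \eqref{eq:safe}. If this word is infinite, then it is almost surely in $W$.

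Only finitely many letters go to dummy slots or to lanes with finite words. After deleting a prefix that contains them, the word of $B$ is a shuffle of suffixes of finitely many words in $W$. Hence it is in $W$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}\label{app:count}

The argument is a multi-parameter version of the recursion used for parametric shortest paths \cite{Gusfield,GR}. Extend $x$ and $y$ to all $Q_u(s)$ by summing over tracks, and let
\[
V_u(s,x)=\{y(c):c\in Q_u(s),\ x(c)=x\}\subseteq\R^{e+1}.
\]
Call $\theta\in\R^{e+1}$ \emph{generic} if $\langle\theta,\cdot\rangle$ is injective on each of these finitely many finite sets. The \emph{$i$-table} of $\theta$ lists the maximizer of $\langle\theta,\cdot\rangle$ in every nonempty $V_u(s,x)$ with $u$ of length $i$. It has at most $2^enK^e\le K^{e+1}$ entries. Each vertex of a convex hull is the maximizer for some generic $\theta$. So it suffices to bound the number of distinct $0$-tables.

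Let $d_i$ be the out-degree of $s_i$, and fix an $i$-table. An element of $V_u(s,x)$ with $u$ of length $i-1$ arises from a pointer, a splitting of $x$ into $d_i$ parts, and one element for each component. For a fixed pointer and splitting, the best elements are given by the $i$-table. So each entry of the $(i-1)$-table is the best of at most $d_iK^{ed_i}$ candidates, and these candidates are determined by the $i$-table. Over all entries there are at most $J=K^{4ed_i}$ candidates.

The comparisons between distinct candidates for the same entry are determined by the region containing $\theta$ in an arrangement of at most $\binom J2$ hyperplanes. In $\R^{e+1}$, such an arrangement has at most $(\binom J2+1)^{e+1}\le J^{2(e+1)}$ regions. Thus every $i$-table gives rise to at most $K^{8e(e+1)d_i}$ different $(i-1)$-tables.

For $u$ of length $\kappa$, the set $V_u(s,x)$ has at most $M$ elements, since $y$ depends only on the head. The same argument then gives at most $K^{8e(e+1)}$ different $\kappa$-tables. Since $1+\sum_id_i\le e+1$, there are at most $K^{8e(e+1)^2}$ different $0$-tables. \qed

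\begin{remark}\label{rem:derived}
For $\eps=0$, the good BSCCs can be obtained from optimal strategies in the MDPs $\G_{\pi'}$ that fix an MD strategy $\pi'$ of Min in $\G$. Let $\HH$ be a BSCC of $\G^\circ_\pi$ on which $v=\nu$. Let $\pi'$ agree with $\pi$ on $\HH$ and with an optimal MD strategy of Min elsewhere. The value $v'$ in $\G_{\pi'}$ is constant on $\HH$, say $\nu+\delta$ with $\delta\ge0$. Splitting plays at their first visit to $\HH$ shows that $v'\le v+\delta$ everywhere. So every exit from $\HH$ strictly lowers $v'$. An optimal strategy in $\G_{\pi'}$ therefore stays in $\HH$, and it attains at least $\nu$ there.
\end{remark}

\section{Appendix for Section~\ref{sec:mpp}}

\subsection{Proof of Lemma~\ref{lem:dec}}\label{app:dec}

We use induction on $|U|$. If the highest color $d$ in $U$ is even, take $U$ itself. Otherwise, let $Y$ be the complement in $U$ of the Min attractor of the states of color $d$. Let $V$ be the set of states of value $1$ in $\G[Y]$.

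Suppose that $V$ is empty. By (K3), all states of $\G[Y]$ have value $0$. Let Min play an optimal MD strategy for $\G[Y]$ on $Y$, and her attractor strategy elsewhere. Almost surely, the play either sees $d$ infinitely often, or eventually stays in $Y$ and is lost by Max. This contradicts the assumption that $U$ is won.

So $V$ is nonempty. By (K1) it is a trap for Min in $\G[Y]$, and hence in $\G[U]$. It is won, since an almost surely winning strategy never leaves it. As $V\ne U$, the induction hypothesis gives a suitable trap in $\G[V]$, and this is also a trap for Min in $\G[U]$. \qed

\subsection{Proof of Lemma~\ref{lem:pot}}\label{app:pot}

Put $r'=\Lambda r-1$, so that $r'\ge-\rho$.

\paragraph{A potential for $\mu_N$.}
For each node $N$ we first construct $g_N:N\to[0,\rho n\Delta(N)]$ such that, when Max plays $\mu_N$,
\begin{equation}\label{eq:g}
g_N(s)\le\Ex\big(r'(s,t)+g_N(t)\big)\qquad\text{for all $s\in N$ and all choices of Min in $\G[N]$.}
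\end{equation}
Consider a BSCC induced by $\mu_N$ and an MD strategy of Min. By the Markov chain tree theorem \cite{AT}, its stationary distribution is proportional to weights $w(s)$. Here $w(s)\le1$ is the probability that independent successor choices at all other states form a tree directed towards $s$. Let $\bar r(s)$ be the expected reward of a step from $s$. Then $w(s)\bar r(s)$ is an integer multiple of $1/\Delta$. The mean payoff $\sum_sw(s)\bar r(s)/\sum_sw(s)$ is positive, so it is at least $1/(n\Delta)$. Hence every such BSCC has nonnegative mean payoff for $r'$.

It follows that \eqref{eq:g} has a real solution. Otherwise Farkas' lemma would give a stationary state-action distribution with negative mean $r'$. But every such distribution is a convex combination of stationary distributions of BSCCs of MD strategies \cite[Ch.~8--9]{Put}.

The solutions of \eqref{eq:g} are closed under adding constants and under bounded pointwise suprema. So there is a greatest solution $g\le0$. From every state, some zero of $g$ is reachable along tight inequalities. Otherwise we could raise $g$ slightly on all states for which this fails. Let Min choose tight inequalities along shortest paths to the zeros. Then $g(s)$ is the expected sum of $r'$ until a zero is reached. From every state, a simple path of probability at least $1/\Delta(N)$ leads to a zero, so the expected time is at most $n\Delta(N)$. Thus $g\ge-\rho n\Delta(N)$, and we put $g_N=g+\rho n\Delta(N)$.

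\paragraph{Combining potentials.}
Let $V$ be a node of depth $i$, or one of the sets $U_a$ of a region of depth $i$. From $V$ and levels $j\ge i$, base moves stay in $V$ and base updates keep $j\ge i$. A \emph{potential} for $V$ is a nonnegative function $h$ on $V\times\{i,\dots,k+1\}$ such that
\[
h(s,j)\le\Ex\big(r'(s,t)+h(t,j')\big)
\]
for the base strategy and all choices of Min inside $V$. Its \emph{height} is its maximum. We show by induction along the decomposition that there are potentials of height at most
\[
\rho n\Delta(N)\,(4|N|-1)\ \text{ for a node }N,
\qquad
4\rho n\Delta(U_a)\,|U_a|\ \text{ for a set }U_a .
\]
For $U_1=S$ this is the lemma. Empty sets are given height $0$.

\emph{Nodes.} Write $X=X(N)$ and $Y=Y(N)$, and let $h_Y$ be a potential for $Y$ of height $H_Y$. Define
\[
h(s,j)=\begin{cases}
H_Y+\rho(|X|+1)+g_N(s)&\text{if } j=i,\\
H_Y+\rho(|X|-\rank(s))&\text{if } j>i \text{ and } s\in X,\\
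h_Y(s,j)&\text{if } j>i \text{ and } s\in Y.
\end{cases}
\]
In the first case, the level stays $i$ and Max plays $\mu_N$, so \eqref{eq:g} applies. In the second case, a transition either makes progress or sets the level to $i$. Both raise $h$ by at least $\rho$. In the third case, the inequality for $h_Y$ applies unless Min moves to $X$, which raises $h$ by at least $\rho$. The height is at most $H_Y+3\rho n\Delta(N)$. Since $|Y|\le|N|-1$, this gives the claimed bound.

\emph{The sets $U_a$.} Let $h_N$ and $h'$ be potentials for $N=N_a$ and $U_{a+1}$, of heights $H_N$ and $H'$. List $Z_a\setminus N$ as $z_1,\dots,z_m$ in the order of the attractor construction. Define
\[
b_m=H'+\rho,\qquad b_{l-1}=D(z_l)\,(b_l+\rho)\quad(1\le l\le m).
\]
Then $b_0\ge\dots\ge b_m$ and $b_0\le\Delta(Z_a\setminus N)\,(H'+(m+1)\rho)$. Put $h=b_0+h_N$ on $N$, put $h(z_l,j)=b_l$, and put $h=h'$ on $U_{a+1}$.

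No step inside $U_a$ leaves $N$, so the inequality holds on $N$. From $z_l$, with probability at least $1/D(z_l)$, the next state has $h\ge b_{l-1}$. As $h$ is nonnegative, its expected next value is at least $b_l+\rho$. From $U_{a+1}$, only Min can move to $Z_a$, and this raises $h$ by at least $\rho$. So $h$ is a potential. Since $m+1\le n$, and $\Delta$ is multiplicative on disjoint sets, its height is at most
\[
b_0+H_N\le\rho n\Delta(U_a)\big(4|U_{a+1}|+1+4|N|-1\big)\le4\rho n\Delta(U_a)\,|U_a| .
\]
This completes the induction. \qed

\end{document}
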